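\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\CC}{{\mathbf C}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\QQ}{{\mathbf Q}}
\newcommand{\RR}{{\mathbf R}}
\newcommand{\LL}{{\mathbf L}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cX}{{\cal X}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Alg}{A}
\DeclareMathOperator{\Griff}{Griff}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Symp}{Sp}
\DeclareMathOperator{\PGL}{PGL}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
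\newtheorem{remark}[lemma]{Remark}
\newenvironment{pf}{\noindent{\it Proof:}\/ }{\hfill$\Box$\par\medskip}

\begin{document}

\begin{center}
{\bf The Wronski map and Griffiths groups}\\
{\bf of powers of hyperelliptic curves and abelian surfaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip\noindent
{\bf Abstract}

\medskip\noindent
The standard examples of homologically trivial cycles on the powers of a curve
all vanish when the curve is hyperelliptic. We show that homological and
algebraic equivalence nevertheless differ, even with rational coefficients, on
the power $C^{g+2}$ of a very general hyperelliptic curve of any genus
$g\geq2$. The cycles are obtained by writing the equation of $C$ as
$y^2=P'Q-PQ'$. Their Abel--Jacobi invariants are torsion, and we detect them
along the ramification divisor of the Wronski map. In genus $2$ we deduce that
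the fourth power of a very general abelian surface has a Griffiths group of
infinite rank. The same follows for the fourth power of its Kummer surface, and
for its generalized Kummer varieties of large dimension.

\section{Introduction}

The Griffiths group of a smooth projective variety is the group of
homologically trivial cycles modulo algebraic equivalence. For curves and
abelian varieties its best known element is Ceresa's cycle, which has infinite
order for a very general curve of genus at least $3$ \cite{cer}. By moving this
cycle with isogenies, Nori \cite{nor1} proved that a very general abelian
threefold has a Griffiths group of infinite rank (see also \cite{bar}).
Fakhruddin \cite{fak} did the same for fivefolds, and Ceresa's cycle also gives
classes of infinite order on cubes of elliptic curves \cite{bst}.

For a hyperelliptic curve Ceresa's cycle vanishes. So does every homologically
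trivial polynomial in the diagonals and canonical classes on its powers
\cite{gs,tav}. One is left with the question whether homological and algebraic
equivalence agree, up to torsion, on all powers of a very general hyperelliptic
curve. We know of no published answer in any genus $g\geq 2$. In genus $2$ it
is the question whether any power of a very general abelian surface has a
nontorsion Griffiths group. (The normal functions that Hodge theory allows in
that case are listed by Keast and Kerr \cite{kk}.) Here we construct a $1$-cycle
on $C^{g+2}$ which is homologically trivial, and we prove that it has infinite
order modulo algebraic equivalence when $C$ is very general hyperelliptic of
genus $g$. We then prove that for a very general abelian surface $A$ the
Griffiths groups of $A^4$ in codimensions $3,\dots,7$ have infinite rank.

Our cycles are invisible to the Abel--Jacobi map, as are those of
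\cite{nor2,ac,fak}. They come from rational functions of degree $g+2$ ramified
exactly at the branch points of $C$. We study them by means of a higher
infinitesimal invariant, in the manner of Nori \cite{nor2} and Ikeda \cite{ike},
and we evaluate it by Voisin's duality formula \cite{voi} and the adjoint forms
of Collino and Pirola \cite{cp}. The value we use is taken at a place where
several of the rational functions come together. That branching of a family of
cycles can detect them goes back to Clemens \cite{cle}. The difficulty here is
that there is no normal function to extend across the branch divisor, where an
algebraic equivalence may degenerate. We get around this by proving that a
certain Koszul complex remains acyclic when logarithmic poles are allowed. The
passage to infinite rank follows Nori's idea \cite{nor1}, combined with the
density argument of Donagi and Livn\'e \cite[Section 7]{dl}.

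Varieties are defined over $\CC$ or over complex function fields. All Chow
groups and motives have rational coefficients.

\section{Preliminaries}\label{prel}

\noindent{\bf Cycles.} We write $\Alg^p(X)$ for $\CH^p(X)$ modulo algebraic
equivalence, and $\Griff^p(X)$ for its homologically trivial subspace. Consider
a smooth projective family over a smooth variety with function field $K$, and
let $X_{\Kb}$ be its geometric generic fiber. We use three standard facts.
\begin{enumerate}
\item A very general complex fiber is isomorphic to $X_{\Kb}$ as an abstract
scheme \cite[Lemma 2.1]{via}. Hence it has the same groups $\Alg^p$.
\item An algebraically trivial class on $X_{\Kb}$ has the form
$\Gamma_{\sigma_1}-\Gamma_{\sigma_0}$, where $\sigma_0,\sigma_1$ are points of a
smooth connected projective curve $T$ and $\Gamma$ is a cycle on $T\times X$.
These data are defined over a finite extension of $K$.
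\item $\Gal(\Kb/K)$ acts on $\Alg^p(X_{\Kb})$ with open stabilizers.
\end{enumerate}
We call a Galois stable subspace {\em ramified} along a prime divisor of the
base if the inertia groups above this divisor act nontrivially on it.

\medskip\noindent{\bf Hyperelliptic curves.} Fix $g\geq2$ and put $n=g+2$. Fix
three distinct complex numbers $e_1,e_2,e_3$. Let $S\subset\CC^{2g-1}$ be the
set of $(e_4,\dots,e_{2g+2})$ for which all the $e_k$ are distinct, and let
$K=\CC(S)$. Let $\cC\ra S$ be the family of curves
\[ y^2=W(x)=\prod_{k=1}^{2g+2}(x-e_k). \]
The fiber of the Hodge bundle $F$ consists of the forms $p(x)\,dx/y$ with
$\deg p\leq g-1$. The fiber of $\Omega^1_S$ consists of the quadratic
differentials $h(x)\,dx^2/y^2$ with $\deg h\leq2g-2$. The Kodaira--Spencer map
$F\ra F^\vee\otimes\Omega^1_S$ is adjoint to the multiplication
$F\otimes F\ra\Omega^1_S$, which is just multiplication of binary forms.

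Let $\cX\ra S$ be the $n$-th fiber power of $\cC$. The group of signed
permutation matrices of size $n$ acts on $\cX$, the signs acting by the
hyperelliptic involution $\iota$. Let $\eps$ be the determinant character of
this group. We indicate $\eps$-isotypic parts by a superscript. Since $\iota$
acts by $-1$ on $H^1(C)$ and trivially on $H^0(C)$ and $H^2(C)$, we have
\begin{equation}\label{iso}
H^*(C^n)^\eps=\Sym^nH^1(C)\subset H^n(C^n).
\end{equation}
As $n\geq4$, every $\eps$-isotypic $1$-cycle on $C^n$ is homologically trivial
and has torsion Abel--Jacobi invariant.

\medskip\noindent{\bf Koszul complexes.} Let $B$ be a smooth variety over $S$,
and let $E\subset B$ be a normal crossing divisor, possibly empty. We keep the
notation $F$ for the pullback of the Hodge bundle. We view $R=\Sym F^\vee$ as
the algebra of polynomial functions of a variable $\omega\in F$. For $r\geq0$
define a complex of $R$-modules $\cK_{B,E}(r)$ by
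\[ \cK_{B,E}(r)^i=R\otimes\Sym^{r-i}F\otimes\Omega^i_B(\log E),
\qquad 0\leq i\leq r, \]
\[ d(f_1\cdots f_a\otimes\phi)=\sum_j f_1\cdots\widehat{f_j}\cdots f_a
\otimes(\omega f_j)\wedge\phi . \]
Here $\omega f_j$ is regarded as a $1$-form on $S$ and pulled back to $B$.

Let $\Delta\subset S$ be a prime divisor. We call $(B,E)$ a {\em model along
$\Delta$} if $E$ is the reduced inverse image of $\Delta$ and is nonempty and
irreducible, if $B\ra S$ is \'etale off $E$, and if near each point of $E$ this
map has the analytic form
\[ (u,v_2,\dots,v_{2g-1})\mapsto(u^e,v_2,\dots,v_{2g-1}), \]
with $\Delta$ defined by the first coordinate. In this case $\Omega^1_B(\log E)$
is the pullback of $\Omega^1_S(\log\Delta)$. Every finite extension of $K$,
together with a valuation above $\Delta$, has such a model.

\begin{lemma}\label{acyclic}
If $(B,E)$ is a model along $\Delta$, then $\cH^i(\cK_{B,E}(g))=0$ for $i<g$.
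\end{lemma}
\begin{pf}
View $\cK_{B,E}(g)$ as a complex of vector bundles of length $g$ on the total
space of $F$. Suppose that at a point $(b,\omega)$ the map
\[ \omega\cdot{}:F_b\ra\Omega^1_B(\log E)_b \]
is injective. Near this point our complex is the usual resolution of the $g$-th
exterior power of the cokernel, so it is exact in degrees $<g$.

We claim that the locus where injectivity fails has codimension at least $g$.
The zero section has codimension $g$. If $\omega\neq0$, then multiplication by
$\omega$ is injective into the fiber of $\Omega^1_S$. The map from this fiber to
$\Omega^1_B(\log E)_b$ is injective for $b\notin E$. For $b\in E$ its kernel is
the conormal line $\CC h$ of $\Delta$. So injectivity fails only if $b\in E$ and
$\omega$ divides $h$. A nonzero binary form has only finitely many divisors up
to scalars, so these points form a set of codimension $1+(g-1)$. This proves the
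claim.

If the lemma were false, we could localize at a generic point of the support of
$\bigoplus_{i<g}\cH^i$. We would get a complex of free modules of length $g$,
over a regular local ring of dimension at least $g$, whose cohomology in degrees
$<g$ is nonzero and of finite length. This contradicts the acyclicity lemma of
Peskine and Szpiro \cite[I.1.8]{ps}.
\end{pf}

\section{The Wronskian construction}\label{constr}

Let $\langle P,Q\rangle$ be a pencil of polynomials of degree at most $n$. Its
Wronskian $P'Q-PQ'$ is nonzero, has degree at most $2n-2=2g+2$, and is well
defined up to a scalar. The resulting {\em Wronski map}
${\rm Gr}(2,n+1)\ra\PP^{2n-2}$ is an everywhere defined linear projection of the
Pl\"ucker embedding. Hence it is finite and surjective. It is also
$\PGL_2$-equivariant.

Let $H$ be the variety of pairs consisting of a point of $S$ and a pencil with
Wronskian $W$, subject to the condition that the $2g+2$ critical values $t_k$ of
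\[ t=P/Q \]
are distinct. Thus $t$ is a simply branched map of degree $n$ with critical
points $e_1,\dots,e_{2g+2}$, and $H$ is an open part of the Hurwitz space of
such maps. It is smooth of dimension $2g-1$, and the critical values define an
\'etale map $H\ra\cM_{0,2g+2}$. The map $H\ra S$ is quasi-finite. It is locally
a slice of the Wronski map for the action of $\PGL_2$, so the differentials of
these two maps have the same cokernel.

Fix a point of $H$, and regard $t$ as a map of degree $2n$ from $C$ to $\PP^1$.
Let $D$ be the normalization of the closure of
\[ \{(q_1,\dots,q_n)\in C^n:\ t(q_1)=\dots=t(q_n),\ \
x(q_1),\dots,x(q_n)\mbox{ distinct}\}. \]
The signed permutations act simply transitively on a general fiber of
$D\ra\PP^1$. Over $t_k$ the map $C\ra\PP^1$ has a single ramification point,
namely the Weierstrass point $x=e_k$. There $t-t_k=w^4$ in a local parameter
with $\iota^*w=-w$. So the local monodromy of $D$ at $t_k$ is conjugate to
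\[ (q_1,q_2,q_3,\dots,q_n)\mapsto(q_2,\iota q_1,q_3,\dots,q_n), \]
which has determinant $1$. Therefore the double cover $D/\ker\eps\ra\PP^1$ is
unramified, hence trivial. This gives a decomposition
\[ D=D^+\sqcup D^- , \]
where $D^\pm$ are preserved by $\ker\eps$ and interchanged by the other signed
permutations. Our cycle is the image in $C^n$ of their difference:
\[ Z=[D^+]-[D^-]\in\CH^{n-1}(C^n)^\eps . \]
Over the \'etale double cover $\tilde H\ra H$ which labels the two halves, the
$D^\pm$ form smooth projective families. We also write $Z$ for the resulting
cycle on $\cX_{\tilde H}$.

\section{An obstruction to algebraic equivalence}\label{obstr}

Let $B$ be smooth over $\CC$ with a map to $S$, let $E\subset B$ be a normal
crossing divisor, and let $\pi:\cX_B\ra B$ be the projection. Consider
$(n-1)$-forms on $\cX_B$ with logarithmic poles along $\pi^{-1}E$. They have a
filtration with graded pieces
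$\pi^*\Omega^i_B(\log E)\otimes\Omega^{n-1-i}_{\cX_B/B}$. By (\ref{iso}), the
$\eps$-part of the associated spectral sequence for $R\pi_*$ has only one
nonzero row. Its terms are
\[ \Sym^{i+1}F^\vee\otimes\Sym^{n-1-i}F\otimes\Omega^i_B(\log E), \]
and its differential is induced by the Kodaira--Spencer map. This row is the
direct summand of $\cK_{B,E}(g+1)$ of total degree $n$ in $F$ and $F^\vee$. Its
term $i=g$ is the one which contributes to $R^{n-1}\pi_*$. So the class in Hodge
cohomology of any $z\in\CH^{n-1}(\cX_B)^\eps$ defines an infinitesimal invariant
\[ \delta_E(z)\in H^0\bigl(B,\cH^g(\cK_{B,E}(g+1))\bigr). \]
We omit $E$ from the notation when it is empty. The invariant commutes with
pullback by morphisms of pairs. If $E$ is smooth, then $\delta_E$ kills cycles
supported on $\pi^{-1}E$, because the Gysin map is the connecting homomorphism
of the residue sequence.

\begin{lemma}\label{logzero}
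Let $(B,E)$ be a model along $\Delta$. Suppose that
$z\in\CH^{n-1}(\cX_B)^\eps$ is algebraically trivial on the geometric generic
fiber. Then $\delta_E(z)$ vanishes near the generic point of $E$.
\end{lemma}
\begin{pf}
If $(B',E')\ra(B,E)$ is a morphism of models along $\Delta$, then
$\cK_{B',E'}(g+1)$ is the pullback of $\cK_{B,E}(g+1)$. Moreover the local ring
at the generic point of $E'$ is faithfully flat over that of $E$. So we may
extend the function field, and we may shrink $B$ around the generic point of
$E$.

We may therefore assume that the data $T,\sigma_0,\sigma_1,\Gamma$ of
Section~\ref{prel} are defined over $\CC(B)$. By semistable reduction we may
also assume that $T$ extends to a flat projective family $p:\cT\ra B$, smooth
off $E$, such that $\cT$ is nonsingular and $E_\cT=p^{-1}E$ is a reduced normal
crossing divisor. After shrinking, $\sigma_0$ and $\sigma_1$ extend to sections.
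Extend $\Gamma$ to a cycle on $\cX_\cT$ and replace it by its $\eps$-component.
The class $z-\sigma_1^*\Gamma+\sigma_0^*\Gamma$ vanishes on the generic fiber, so
after shrinking again it is supported over $E$. Hence
\begin{equation}\label{diff}
\delta_E(z)=\sigma_1^*\delta_{E_\cT}(\Gamma)-\sigma_0^*\delta_{E_\cT}(\Gamma).
\end{equation}

There is an exact sequence of vector bundles
\[ 0\ra p^*\Omega^1_B(\log E)\ra\Omega^1_\cT(\log E_\cT)\ra N\ra0, \]
where $N$ is the relative dualizing line bundle. It induces an exact sequence of
complexes
\[ 0\ra p^*\cK_{B,E}(g+1)\ra\cK_{\cT,E_\cT}(g+1)\ra
p^*\cK_{B,E}(g)[-1]\otimes N\ra0 . \]
By Lemma~\ref{acyclic} and the flatness of $p$, the last complex has no
cohomology in degrees $\leq g$. Thus
\[ \cH^g(\cK_{\cT,E_\cT}(g+1))=p^*M,\qquad M=\cH^g(\cK_{B,E}(g+1)). \]
Since $p$ is flat and projective with connected reduced fibers, $p_*p^*M=M$. So
$\delta_{E_\cT}(\Gamma)$ is the pullback of a section of $M$, and the two terms
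in (\ref{diff}) are equal.
\end{pf}

We next turn this into a statement about individual fibers. For $b\in B$ and
$\omega\in F_b$ put
\[ T_b(\omega)=\{\xi\in T_bB:\ \langle\xi,\omega f\rangle=0
\mbox{ for all }f\in F_b\}. \]
Represent $\delta(z)$ near $b$ by a cocycle
$J\in R\otimes F\otimes\Omega^g_B$, without poles. For
$\xi_1,\dots,\xi_g\in T_b(\omega)$ the vector
$J(\omega)(\xi_1,\dots,\xi_g)\in F_b$ does not change when a coboundary is added
to $J$. We get a well defined linear map
\[ \delta(z,\omega):\ {\textstyle\bigwedge^g}T_b(\omega)\ra F_b . \]
If $B\ra S$ is \'etale at $b$ and $\omega\neq0$, then $T_b(\omega)$ has
dimension $g-1$. So this map carries information only at ramification points.

\begin{proposition}\label{vanish}
Let $B\ra S$ be quasi-finite, with $B$ smooth and irreducible of dimension
$2g-1$, and let $E$ be a component of its ramification divisor. Suppose that
$z\in\CH^{n-1}(\cX_B)^\eps$ is algebraically trivial on the geometric generic
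fiber. Then $\delta(z,\omega)=0$ for general $b\in E$ and every nonzero
$\omega\in F_b$.
\end{proposition}
\begin{pf}
We may assume that $(B,E)$ is a model along a divisor $\Delta$, with
ramification index $e\geq2$. Let $h$ span the conormal bundle of $\Delta$. If
$\omega$ does not divide $h$, then $\dim T_b(\omega)=g-1$ and there is nothing
to prove.

Suppose that it does. Since $b$ is general, the multiplicities of the roots of
$h$ are locally constant along $\Delta$. So $\omega$ extends to a local
holomorphic section of $F$ on $S$ which divides $h$ at every point of $\Delta$.
The annihilator of $\omega F$ is a subbundle of the tangent bundle of $S$ of
rank $g-1$, and it is tangent to $\Delta$ along $\Delta$. A frame of it
therefore lifts to logarithmic vector fields $\xi_2,\dots,\xi_g$ on $B$. These
fields and $\partial_u$ give a basis of $T_b(\omega)$.

By Lemma~\ref{logzero} we have $J=dJ'$ near $b$, where $J'$ has logarithmic
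poles. Evaluate this equation at the section $\omega$ and on the logarithmic
fields $u\partial_u,\xi_2,\dots,\xi_g$. Each term on the right is a holomorphic
function times a pairing of some $\omega f$ with one of these fields. The
pairings with the $\xi_i$ are zero. The pairing with $u\partial_u$ is divisible
by $u^e$, because $\omega f$ is a linear combination of $d(u^e)$ and the $dv_i$.
So
\[ u\,J(\omega)(\partial_u,\xi_2,\dots,\xi_g)\equiv0\pmod{u^e}. \]
As $e\geq2$, the function $J(\omega)(\partial_u,\xi_2,\dots,\xi_g)$ vanishes at
$b$.
\end{pf}

\section{The hyperelliptic case}\label{hyper}

We shall compute $\delta(Z,\omega)$ at one ramification point of $H\ra S$. Put
$l=g+1$ and $X=x^l$, and take
\[ P=x(X+l+1),\qquad Q=X-l+1 . \]
Then
\[ W=P'Q-PQ'=X^2-2(l^2-1)X-(l^2-1)=l^2X^2-(l^2-1)(X+1)^2 . \]
As a quadratic in $X$ this has two nonzero real roots, of different absolute
values and different from $l-1$. So $W$ has $2l$ distinct roots $e_k$, and
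$Q(e_k)\neq0$. The critical values are
\[ t_k=\frac{P'(e_k)}{Q'(e_k)}=\pm e_k\sqrt{\frac{l+1}{l-1}}, \]
where the sign depends only on $e_k^l$. They are finite and distinct. Taking
three of these roots as the numbers $e_1,e_2,e_3$ of Section~\ref{prel}, we get
a point of $H$. Let $b_0\in\tilde H$ be a point above it.

\begin{lemma}\label{example}
For this pencil the following hold.
\begin{enumerate}
\item The differential of $\tilde H\ra S$ at $b_0$ has corank $1$, and its image
is annihilated by $h_0=x^{g-1}dx^2/y^2$.
\item If $U$ is a polynomial of degree at most $2l-1$ such that $W$ divides
$U'Q-UQ'$, then $U\in\langle P,Q\rangle$.
\end{enumerate}
\end{lemma}
\begin{pf}
A nearby pencil has a unique basis of the form
\[ x\Bigl(X+\sum_{j=0}^{l-1}a_jx^j\Bigr),\qquad X+\sum_{j=0}^{l-1}c_jx^j , \]
and its Wronskian is monic of degree $2l$. At our point
\begin{align*}
\partial W/\partial a_j&=x^j\bigl((1+j-l)X+(1+j)(1-l)\bigr),\\
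\partial W/\partial c_j&=x^j\bigl((1-j+l)X+(1-j)(1+l)\bigr).
\end{align*}
So the differential of the Wronski map consists of $l$ nonzero blocks of size
$2$, with determinants $2lj(l-j)$. Only the block $j=0$ is singular. Hence the
cokernel has dimension $1$, and the group of $l$-th roots of unity, acting on
$x$ by multiplication, acts trivially on it. The quadratic differentials
$x^idx^2/W$ with $0\leq i\leq2l-4$ are eigenvectors of this group, and the only
invariant one has $i=l-2=g-1$. This proves part 1.

For part 2, write $U=\sum_{j=0}^{l-1}x^j(r_j+s_jX)$. Then
$x(U'Q-UQ')=\sum_j x^jV_j(X)$, where
\[ V_j=js_jX^2+\bigl((j-l)r_j+(j+l)(1-l)s_j\bigr)X+j(1-l)r_j . \]
Since $W$ is a polynomial in $X$, it divides each $V_j$, so $V_j=js_jW$. For
$j=0$ this says $r_0=(1-l)s_0$, which gives a multiple of $Q$. For $j>0$ the
constant terms give $r_j=(l+1)s_j$. The coefficients of $X$ then give
\[ (2j-2l^2)s_j=2j(1-l^2)s_j , \]
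that is, $(j-1)s_j=0$. So only $j=1$ contributes, and it gives a multiple of
$P$.
\end{pf}

Let $\omega_0=dx/y$. Since $h_0=\omega_0\cdot x^{g-1}dx/y$, part 1 shows that
$T_{b_0}(\omega_0)$ has dimension $g$.

\begin{proposition}\label{nonzero}
At the point $b_0$ we have $\delta(Z,\omega_0)\neq0$.
\end{proposition}
\begin{pf}
Restrict all our families to a smooth $g$-dimensional subvariety $B$ of
$\tilde H$ through $b_0$ with tangent space $T_{b_0}(\omega_0)$. Let
$u_1,\dots,u_g$ be local coordinates on $B$. We write $C$ and $D^\pm$ for the
fibers over $b_0$, and we use $du_1\wedge\dots\wedge du_g$ to trivialize
$\Omega^g_B$.

We first express the invariant as an integral. By the choice of $B$, the
Kodaira--Spencer classes kill $\omega_0$. So $\omega_0$ lifts to a section
$\tilde\omega$ of $\Omega^1_{\cC_B}|_C$, and we normalize the lift by
$\iota^*\tilde\omega=-\tilde\omega$. Write $q_i$ for the projections to $C$. For
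$\eta\in H^1(C,\cO_C)=F_{b_0}^\vee$ put
\[ \beta=q_1^*\eta\cup q_2^*\tilde\omega\wedge\dots\wedge q_n^*\tilde\omega
\ \in H^1\bigl(C^n,\Omega^{n-1}_{\cX_B}|_{C^n}\bigr). \]
Since $\dim\cX_B=2n-2$, Serre duality pairs $\beta$ with the restriction to
$C^n$ of the class of $Z$ in $H^{n-1}(\Omega^{n-1}_{\cX_B})$. We compute this
pairing in two ways. First, the class of $Z$ comes from the element $J$ of the
last step $\Omega^g_B\otimes H^{n-1}(\Omega^1_{C^n})$ of the filtration. So the
pairing only depends on the image $\eta\otimes\omega_0^{\otimes(n-1)}$ of
$\beta$ in $H^1(\Omega^{n-1}_{C^n})$, and it is a nonzero constant times
$\langle\delta(Z,\omega_0),\eta\rangle$. Second, the class of a smooth family of
curves is dual to pullback to these curves (cf.\ \cite{voi}). The involution
$\iota$ of the first factor exchanges $D^+$ with $D^-$ and changes the sign of
$\beta$. So up to a nonzero constant the pairing is
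\[ \int_{D^+}q_1^*\eta\cup\alpha,\qquad
\alpha=q_2^*\tilde\omega\wedge\dots\wedge q_n^*\tilde\omega
\in H^0(D^+,\Omega^1_{D^+}). \]
The form $\alpha$ is invariant under the signed permutations of
$q_2,\dots,q_n$ with determinant $1$, and $q_1:D^+\ra C$ is the quotient by this
group. So $\alpha$ is the pullback by $q_1$ of a holomorphic form on $C$. If
$\alpha\neq0$, then by Serre duality on $C$ the integral is nonzero for some
$\eta$. It therefore suffices to prove that $\alpha\neq0$.

Extend $t$ to $\cC_B$ near $C$ by choosing bases of the pencils, and write
\[ \tilde\omega=\zeta_0\,dt+\zeta_1\,du_1+\dots+\zeta_g\,du_g . \]
The $\zeta_a$ are rational functions on $C$ which are odd under $\iota$, and
\[ \zeta_0=\omega_0/dt=Q^2/y^3,\qquad
\alpha=\det\bigl(\zeta_a(q_i)\bigr)_{0\leq a\leq g,\ 2\leq i\leq n}\,dt . \]
Let $\Lambda$ be the complex span of
$\zeta_0,t\zeta_0,t^2\zeta_0,\zeta_1,\dots,\zeta_g$. These functions are regular
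wherever $t:C\ra\PP^1$ is unramified, in particular over $t=\infty$. Near the
$k$-th Weierstrass point we have $t=t_k(u)+w^4$, and $\tilde\omega$ is a regular
combination of $dw$ and the $du_a$. Hence
\begin{equation}\label{polar}
\zeta_a+\frac{\partial t_k}{\partial u_a}\,\zeta_0\quad(1\leq a\leq g)
\qquad\mbox{and}\qquad(t-t_k)\zeta_0
\end{equation}
are regular at this point, while $\zeta_0$ has a pole of order $3$.

Suppose that $\sum_{a\geq1}\lambda_a\zeta_a=v(t)\zeta_0$ with $\deg v\leq2$. By
(\ref{polar}), the tangent vector $\sum\lambda_a\partial/\partial u_a$ moves
each $t_k$ with velocity $-v(t_k)$. So its image in the tangent space of
$\cM_{0,2g+2}$ is zero. Since $H\ra\cM_{0,2g+2}$ is \'etale, all the $\lambda_a$
vanish, and then $v=0$. Thus
\[ \dim\Lambda=g+3=n+1 . \]

Now assume that $\alpha=0$. By symmetry, all maximal minors of the matrix
$(\zeta_a(q_i))_{0\leq a\leq g,\,1\leq i\leq n}$ vanish on $D^+$. So the
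restriction map from $\Lambda$ to a general fiber of $t:C\ra\PP^1$ has rank at
most $n-2$. By semicontinuity the same holds for the fiber over $\infty$. Hence
the functions $\zeta\in\Lambda$ vanishing on that fiber form a space of
dimension at least $3$.

For such a function, $y^3\zeta$ is a polynomial in $x$. Since $\zeta$ vanishes
where $Q=0$ and where $x=\infty$, we have $\zeta=QU/y^3$ with $\deg U\leq2l-1$.
By (\ref{polar}), for each $k$ there is a constant $c$ such that $Q(U-cQ)/y^3$
is regular at the $k$-th Weierstrass point. Then $U/Q-c$ vanishes to order at
least $2$ at $x=e_k$. So $W$ divides $U'Q-UQ'$. By Lemma~\ref{example}, $U$ lies
in the $2$-dimensional space $\langle P,Q\rangle$, a contradiction.
\end{pf}

\begin{theorem}\label{main}
Let $g\geq2$.
\begin{enumerate}
\item For a very general hyperelliptic curve $C$ of genus $g$, the cycle $Z$ is
nonzero in $\Griff^{g+1}(C^{g+2})$, and its Abel--Jacobi invariant is torsion.
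\item The Galois module $\Alg^{g+1}(\cX_{\Kb})^\eps$ is ramified along some
prime divisor of $S$.
\end{enumerate}
\end{theorem}
\begin{pf}
Let $B$ be the component of $\tilde H$ through $b_0$, and embed $\CC(B)$ in
$\Kb$. Let $E$ be a component through $b_0$ of the ramification divisor of
$B\ra S$, and let $\Delta$ be the closure of its image. For $b\in E$ near $b_0$
the differential of $B\ra S$ has corank $1$. So its image is the annihilator of
a quadratic differential $h_b$, which we can choose to tend to $h_0$ as $b$
tends to $b_0$. By the continuity of the roots of a binary form, $h_b$ has a
factor $\omega_b\in F_b$ tending to $\omega_0$. The spaces $T_b(\omega_b)$ all
have dimension $g$, so they tend to $T_{b_0}(\omega_0)$.
Proposition~\ref{nonzero} now gives
\begin{equation}\label{near}
\delta(Z,\omega_b)\neq0\qquad\mbox{for all $b\in E$ close to $b_0$.}
\end{equation}

Extend the valuation of $E$ to $\Kb$, and let $I\subset\Gal(\Kb/K)$ be its
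inertia group. Suppose that $I$ fixes the class of $Z$ in
$\Alg^{g+1}(\cX_{\Kb})$. Then $Z$ is algebraically equivalent to the average
$Z'$ of its finitely many conjugates under $I$. The class $Z'$ is defined over a
finite extension of $K$ which is unramified at our valuation. So it extends to
an $\eps$-isotypic cycle over a variety $S'$, \'etale over $S$, on which the
valuation is centered at a divisor.

Let $B'$ be the component of $B\times_SS'$ given by the compositum in $\Kb$ of
the two function fields. It is \'etale over $B$, and its ramification divisor
over $S$ has a component $E'$ dominating $E$. Let $b'\in E'$ be a general point
lying over a point $b$ close to $b_0$. By Proposition~\ref{vanish},
$\delta(Z,\omega_b)=\delta(Z',\omega_b)$ at $b'$. But $\delta(Z')$ is pulled
back from $S'$, and the image of $T_{b'}(\omega_b)$ in the tangent space of $S'$
has dimension $g-1$. Hence $\delta(Z',\omega_b)=0$, which contradicts
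(\ref{near}).

So $I$ moves the class of $Z$, which proves part 2. In particular this class is
nonzero. Since the Grassmannian of pencils is irreducible, it is nonzero for a
very general pencil, hence for every pencil attached to a very general $C$.
Together with (\ref{iso}) this proves part 1.
\end{pf}

\section{The genus $2$ case}\label{two}

In genus $2$ the hyperelliptic jacobians fill an open subset of the moduli space
of principally polarized abelian surfaces, so we can move the divisor of
Theorem~\ref{main} by isogenies. We first describe our group in terms of the
abelian surface alone.

The Chow motive of an abelian surface $A$ over a field has a canonical
decomposition $\bigoplus h^i(A)$, and isogenies induce isomorphisms of its
summands \cite{dm}. We name symmetric and exterior powers after their
realizations in cohomology. Then $h^2(A)=\bigwedge^2h^1(A)$. A polarization
gives an isomorphism $h^3(A)\simeq h^1(A)\otimes\LL$, where $\LL$ is the
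Lefschetz motive, and an alternating perfect pairing
$h^1(A)\otimes h^1(A)\ra\LL$ (see \cite{kun}, \cite[Section 5]{sch}). Let
$\cG(A)$ be the group $\CH^3(\Sym^4h^1(A))$ modulo algebraic equivalence, taken
over an algebraic closure of the ground field. It has the following properties.
\begin{enumerate}
\item As a Galois module, $\cG(A)$ depends only on the isogeny class of $A$.
\item If $A$ is the jacobian of a curve $C$, then $h^1(A)$ is isomorphic to the
summand of the motive of $C$ on which $\iota$ acts by $-1$. So
$\cG(A)=\Alg^3(C^4)^\eps$ over the algebraic closure.
\item Using $h^1(A)$ on some factors of $A^4$ and $h^3(A)$ on the others, we see
that $\cG(A)$ is a summand of $\Alg^p(A^4)$ for $3\leq p\leq7$. Over $\CC$ its
elements are homologically trivial and have torsion Abel--Jacobi invariants,
because $\Sym^4h^1(A)$ has no cohomology in degrees $5$ and $6$.
\end{enumerate}

\begin{theorem}\label{infinite}
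Let $A$ be a very general complex abelian surface, with a polarization of any
type. Then $\cG(A)$ has infinite dimension. Consequently $\Griff^p(A^4)$ has
infinite dimension for $3\leq p\leq7$, and so does $\Griff^3(C^4)$ for a very
general curve $C$ of genus $2$.
\end{theorem}
\begin{pf}
By property 1 we may assume that the polarization is principal. Let
$\mathfrak H$ be the Siegel space of genus $2$. For $N\geq3$ let
$\cA(N)=\Gamma(N)\backslash\mathfrak H$ be the fine moduli space of level $N$.
It suffices to treat the group $\cG$ of the generic fiber of the universal
family over $\cA(3)$.

Let $\Sigma\subset\mathfrak H$ be the inverse image of the union of all prime
divisors of $\cA(3)$ along which $\cG$ is ramified. Ramification along a divisor
can be tested after an \'etale base change. The space of level $3$ structures on
$\cC\ra S$ is \'etale over both $S$ and $\cA(3)$. So Theorem~\ref{main} and
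property 2 show that $\Sigma$ is not empty.

Let $\gamma\in\Symp(4,\QQ)$, and choose a multiple $N$ of $3$ such that
$\gamma\Gamma(N)\gamma^{-1}\subset\Gamma(3)$. The maps $\tau\mapsto\tau$ and
$\tau\mapsto\gamma\tau$ induce two finite \'etale maps $\cA(N)\ra\cA(3)$, and
the two pullbacks of the universal family are isogenous. By property 1, the two
corresponding Galois modules are ramified along the same divisors of $\cA(N)$.
This says that $\gamma^{-1}\Sigma=\Sigma$.

Suppose that $\cG$ has finite dimension. Then the Galois action on it factors
through a finite group, so it is ramified along only finitely many divisors.
Thus $\Sigma$ is a proper closed subset of $\mathfrak H$. We conclude by density,
as in \cite[Section 7]{dl}. The stabilizer of $\Sigma$ in $\Symp(4,\RR)$ is
closed and contains the dense subgroup $\Symp(4,\QQ)$, so it is the whole group.
This group acts transitively on $\mathfrak H$, and $\Sigma$ is neither empty nor
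all of $\mathfrak H$, a contradiction.
\end{pf}

\begin{corollary}
Let $A$ be a very general abelian surface.
\begin{enumerate}
\item If $Y$ is its Kummer $K3$ surface, then $\Griff^5(Y^4)$ has infinite
dimension.
\item For $m\geq14$, the generalized Kummer variety $K_m(A)$, of dimension $2m$,
has a Griffiths group of infinite dimension.
\end{enumerate}
\end{corollary}
\begin{pf}
Put $M=h^1(A)$. Inserting the copairing $\LL\ra M\otimes M$ between the two
factors of $\Sym^2M$, and contracting with the pairing, we get morphisms
\[ \Sym^2M\otimes\LL\ra{\textstyle\bigwedge^2}M\otimes{\textstyle\bigwedge^2}M
\ra\Sym^2M\otimes\LL . \]
By the duality relations, their composite is a rational combination of the
identity, the exchange of the two factors, and a map that factors through the
pairing. On $\Sym^2M$ it is therefore a scalar. In cohomology this scalar is a
nonzero multiple of $\dim H^1(A)-2=2$. Hence $\Sym^4M\otimes\LL^2$ is a summand
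of $h^2(A)^{\otimes4}$. Since $h^2(A)$ is a summand of the motive of $Y$, part 1
follows.

For part 2 we use the decomposition of the motive of $K_m(A)$ in
\cite{dcm} and \cite[Section 6]{ftv}. For each partition
$m+1=\lambda_1+\dots+\lambda_r$ into distinct parts, it has as a summand a Tate
twist of the motive of $\{(a_i)\in A^r:\sum\lambda_ia_i=0\}$. For the partition
$(1,2,3,4,m-9)$ this variety is isomorphic to $A^4$.
\end{pf}

\begin{remark}{\rm
The proof of Theorem~\ref{infinite} does not extend to $g\geq3$, where the
hyperelliptic locus is not preserved by isogenies. We do not know whether
$\Griff^{g+1}(C^{g+2})$ has infinite dimension in that case. Nor do we know
whether $A^2$ or $A^3$ has a nonzero rational Griffiths group for a very general
abelian surface $A$.}
\end{remark}

\begin{thebibliography}{FTV}

\bibitem[AC]{ac} A. Albano and A. Collino, On the Griffiths group of the cubic
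sevenfold, Math. Ann. 299 (1994), 715--726.

\bibitem[Ba]{bar} F. Bardelli, Curves of genus three on a general abelian
threefold and the non-finite generation of the Griffiths group, in {\em
Arithmetic of complex manifolds}, Lecture Notes in Math. 1399, Springer, 1989,
10--26.

\bibitem[BST]{bst} J. Buhler, C. Schoen and J. Top, Cycles, $L$-functions and
triple products of elliptic curves, J. Reine Angew. Math. 492 (1997), 93--133.

\bibitem[Ce]{cer} G. Ceresa, $C$ is not algebraically equivalent to $C^-$ in its
Jacobian, Ann. of Math. 117 (1983), 285--291.

\bibitem[Cl]{cle} H. Clemens, Homological equivalence, modulo algebraic
equivalence, is not finitely generated, Publ. Math. IH\'ES 58 (1983), 19--38.

\bibitem[CM]{dcm} M. de Cataldo and L. Migliorini, The Chow motive of semismall
resolutions, Math. Res. Lett. 11 (2004), 151--170.

\bibitem[CP]{cp} A. Collino and G. P. Pirola, The Griffiths infinitesimal
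invariant for a curve in its Jacobian, Duke Math. J. 78 (1995), 59--88.

\bibitem[DL]{dl} R. Donagi and R. Livn\'e, The arithmetic-geometric mean and
isogenies for curves of higher genus, arXiv:alg-geom/9712027.

\bibitem[DM]{dm} C. Deninger and J. Murre, Motivic decomposition of abelian
schemes and the Fourier transform, J. Reine Angew. Math. 422 (1991), 201--219.

\bibitem[Fa]{fak} N. Fakhruddin, Algebraic cycles on generic abelian varieties,
Compositio Math. 100 (1996), 101--119.

\bibitem[FTV]{ftv} L. Fu, Z. Tian and C. Vial, Motivic hyper-K\"ahler resolution
conjecture, I: generalized Kummer varieties, Geom. Topol. 23 (2019), 427--492.

\bibitem[GS]{gs} B. Gross and C. Schoen, The modified diagonal cycle on the
triple product of a pointed curve, Ann. Inst. Fourier 45 (1995), 649--679.

\bibitem[Ik]{ike} A. Ikeda, Algebraic cycles and infinitesimal invariants on
Jacobian varieties, J. Algebraic Geom. 12 (2003), 573--603.

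\bibitem[KK]{kk} R. Keast and M. Kerr, Normal functions over locally symmetric
varieties, SIGMA 14 (2018), 116.

\bibitem[K\"u]{kun} K. K\"unnemann, A Lefschetz decomposition for Chow motives
of abelian schemes, Invent. Math. 113 (1993), 85--102.

\bibitem[No1]{nor1} M. Nori, Cycles on the generic abelian threefold, Proc.
Indian Acad. Sci. Math. Sci. 99 (1989), 191--196.

\bibitem[No2]{nor2} M. Nori, Algebraic cycles and Hodge theoretic connectivity,
Invent. Math. 111 (1993), 349--373.

\bibitem[PS]{ps} C. Peskine and L. Szpiro, Dimension projective finie et
cohomologie locale, Publ. Math. IH\'ES 42 (1973), 47--119.

\bibitem[Sc]{sch} A. Scholl, Classical motives, in {\em Motives}, Proc. Sympos.
Pure Math. 55, Part 1, Amer. Math. Soc., 1994, 163--187.

\bibitem[Ta]{tav} M. Tavakol, Tautological classes on the moduli space of
hyperelliptic curves with rational tails, J. Pure Appl. Algebra 222 (2018),
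2040--2062.

\bibitem[Vi]{via} C. Vial, Algebraic cycles and fibrations, Doc. Math. 18
(2013), 1521--1553.

\bibitem[Vo]{voi} C. Voisin, Une remarque sur l'invariant infinit\'esimal des
fonctions normales, C. R. Acad. Sci. Paris S\'er. I 307 (1988), 157--160.

\end{thebibliography}
\end{document}
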